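\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\newcommand{\base}{\mathscr S}
\newcommand{\T}{\mathscr T}
\newcommand{\C}{\mathscr C}
\newcommand{\Pos}{\mathscr P}
\newcommand{\Mb}{M^{BM}}
\newcommand{\rH}{\hat H}
\newcommand{\un}{\mathbf 1}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\renewcommand{\AA}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G_m}
\newcommand{\LNis}{L_{\mathrm{Nis}}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\ilim}{\varinjlim}
\newcommand{\plim}{\varprojlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
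\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}

\numberwithin{equation}{thm}

\title[Fiber homology and dimensional homotopy $t$-structures]
{A short proof that fiber homology detects the dimensional homotopy $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondarko and D\'eglise proved that their $\delta$-homotopy $t$-structures can be read off from fiber homology, assuming a vanishing property on regular schemes and a form of resolution of singularities. We give a short proof of this theorem, stable and effective, in its original generality. We then show by a dimension count that, for motivic spectra and the usual categories of motives, the vanishing property holds on singular schemes as well. For these categories the step involving resolution disappears from the proof, and the theorem holds with integral coefficients in any characteristic.
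\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\noindent\textbf{Background.}
Over a perfect field, the homotopy $t$-structures of Voevodsky \cite{Voe00} and Morel \cite{Mor05} are governed by the values that objects take on function fields. Ayoub gave a relative version of these $t$-structures in \cite[\S 2.2]{Ayo07}, and Bondarko obtained a description by fields for rational motives over a base in \cite{Bon14}.

The general theory is due to Bondarko and D\'eglise \cite{BD}. They start from a motivic triangulated category $\T$ and a scheme $S$ with a dimension function $\delta$. Their $t$-structure $t_\delta$ on $\T(S)$ is generated by the objects
$$
f_!(\un_X)(n)[n+\delta(X)], \qquad f:X\to S \text{ separated of finite type},\ n\in\ZZ,
$$
and it has an effective variant $t_\delta^\eff$. The values of an object $E$ on fields over $S$ form its \emph{fiber homology} $\rH_i^\delta(E)$. The main theorem of \cite{BD}, numbered 3.3.1 there, compares the two notions.

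\begin{thmi}[Bondarko--D\'eglise; see Th. \ref{thm:main}]\label{thmi:main}
Make the following assumptions:
\begin{enumerate}
\item[(a)] $\rH_i^\delta(\un_Y)=0$ for $i<-\delta(Y)$, whenever $Y$ is a regular scheme with a dimension function $\delta$;
\item[(b)] the resolution hypothesis (Resol), recalled in \ref{num:resol}, holds.
\end{enumerate}
Then an object $E$ of $\T(S)$ is $t_\delta$-positive (resp. $t_\delta$-negative) exactly when $\rH_i^\delta(E)$ vanishes for all $i\le 0$ (resp. $i\ge 0$). The corresponding statement for $t_\delta^\eff$ is also true.
\end{thmi}

The proof in \cite{BD} has two large components. One is the $\delta$-niveau spectral sequence, which is built from an exact couple of pro-objects and then extended to schemes essentially of finite type \cite[\S 3.1]{BD}. The other is the theorem that regular proper $S$-schemes suffice to generate $t_\delta$ \cite[Th. 2.4.3]{BD}. With rational coefficients, that theorem rests on Temkin's alterations and on descent theory for motivic model categories. In characteristic $p$, it rests on a localization of the $t$-structure at each prime $\ell\neq p$, on Gabber's alterations, on Riou's nilpotence lemma for traces and on the continuity of $\SH$. To verify (a) in examples, one further needs absolute purity and, for $\SH$, Morel's connectivity theorem. Later work such as \cite{DFJ} uses the theorem under the same two assumptions.

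\bigskip

\noindent\textbf{Our proof.}
Call a scheme $Y$ \emph{compatible} if it satisfies the vanishing in (a), whether or not it is regular. Call an alteration $\phi:Y\to X$ \emph{split} if $\un_X$ is a direct factor of $\phi_*\un_Y$ over a dense open subset. We prove one criterion (Theorem \ref{thm:criterion}): the conclusion of Theorem \ref{thmi:main} holds as soon as each integral projective $S$-scheme has a split alteration with compatible source. In place of the spectral sequence, its proof uses a single remark, namely that a homology class has a minimal closed support.

Under (a) and (b), split alterations with regular source are either given by hypothesis or supplied by Temkin's theorem \cite{Tem17}. The splitting comes from a Galois average in the rational case and from the polynomial $t^p-t$ in characteristic $p$. Temkin's theorem, whose own proof builds on Gabber's, is the only tool in the above list that we quote. We do not know how to avoid it for an arbitrary $\T$.

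\bigskip

\noindent\textbf{The connective case.}
For the categories to which \cite{BD} applies the theorem, the proof becomes simpler still, because one can take $\phi$ to be the identity. Say that $\T$ is \emph{connective} if there is a premotivic adjunction $\varphi^*:\SH\leftrightarrows\T:\varphi_*$ for which all the spectra $\varphi_*\un_Y$ are connective.

\begin{thmi}[see Th. \ref{thm:connective} and Ex. \ref{ex:connective}]\label{thmi:connective}
If $\T$ is connective, then every scheme with a dimension function is compatible, and the conclusion of Theorem \ref{thmi:main} holds with no further assumption. This applies to $\SH$, to the $\AA^1$-derived category, to modules over $\mathbf{MGL}$ or over Spitzweck's motivic cohomology spectrum, and to the categories of motives considered in \cite{BD}.
\end{thmi}

The proof for $\SH$ involves no resolution, alteration, absolute purity or presentation lemma. The result appears to be new when residue characteristics are not inverted.

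\bigskip

\noindent\textbf{Earlier ideas.}
Three steps of our argument are adapted from \cite{BD}: the use of base change in Lemma \ref{lm:proper}, the birational induction in Proposition \ref{prop:generators}, and the truncation that ends the proof of Theorem \ref{thm:criterion}. The lemma on supports is the noetherian induction that underlies the niveau filtration of Bloch and Ogus \cite{BO}.

The collapse map in Lemma \ref{lm:split-p} is that of Morel's geometric transfer \cite{Mor12}. Deformations of monic polynomials are used in a similar way in \cite[App. B]{EHKSY} and \cite{EK}, and the lemma plays the role of Riou's result \cite[App. B]{LYZ}.

The dimension count of Section \ref{sec:weak} is not ours. A bound of this kind over a base is due to Druzhinin \cite{Dru}. The method is Ayoub's weak connectivity \cite{Ayo21}, which Bouis and Kundu \cite{BK} carried over to an arbitrary base using a theorem of Clausen and Mathew \cite{CM}; they name the $t$-structures of \cite{Ayo07} and \cite{BD} among their inspirations. We include a full proof. What we add is that this count makes singular schemes compatible, so that they need not be resolved.

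\section*{Detailed plan}

Section 1 collects definitions and standard properties of the six functors. Section 2 contains the whole proof of Theorem \ref{thmi:main}. Section 3 proves Theorem \ref{thmi:connective} and is independent of Section \ref{sec:main}. No result of \cite{BD} is used.

\section*{Conventions}

\noindent\textbf{Schemes.}
As in \cite{BD}, we work in a category $\base$ of excellent noetherian schemes of finite dimension. It is stable under finite sums, under base change along morphisms of finite type, and under passage to localizations of quasi-projective schemes. All schemes on which $\T$ is evaluated are understood to lie in $\base$. The words \emph{separated} and \emph{smooth} include ``separated of finite type''. \emph{Essentially of finite type} means pro-\'etale over a scheme of finite type.

\bigskip

\noindent\textbf{Points.}
A \emph{point} of $S$ is a morphism $x:\spec K\to S$, where the field $K$ is finitely generated over the residue field of the image. A \emph{model} of $x$ is an integral separated $S$-scheme with generic point $x$. Any two models have isomorphic dense open subschemes. A choice of $r$ generators of $K$ identifies $x$ with a set-theoretic point of $\AA^r_S$, and the closure of this point in $\PP^r_S$ is a projective model.

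\bigskip

\noindent\textbf{Motivic homotopy theory.}
We fix a motivic triangulated category $\T$ over $\base$ in the sense of \cite[2.4.45]{CD19}. Each $\T(S)$ has coproducts, and the objects $M_S(X)(n)$, for $X/S$ smooth and $n\in\ZZ$, are assumed to be compact generators. We write $E\{n\}=E(n)[n]$. In a premotivic adjunction $\varphi^*:\SH\leftrightarrows\T:\varphi_*$, the functor $\varphi^*$ is triangulated, commutes with twists and sends $\Sigma^\infty X_+$ to $M_S(X)$. All $t$-structures are indexed homologically.

\section{Preliminaries}

\subsection{Reminders on dimension functions}

\begin{num}\label{num:delta}
A \emph{dimensional scheme} is a scheme $S$ with a function $\delta:S\to\ZZ$ that drops by $1$ along each specialization of codimension one. Such a function is bounded. For a point $x:\spec K\to S$ with image $s$, put
$$
\delta(x)=\delta(s)+\trdeg\big(K/\kappa(s)\big).
$$
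This defines a dimension function on each $S$-scheme $X$ of finite type. Its maximum is denoted by $\delta(X)$, with $\delta(\varnothing)=-\infty$. We shall use two immediate facts.
\begin{itemize}
\item[(D1)] The function $\delta$ drops strictly along a non-trivial specialization. In particular, if $\delta(X)\le d$ and $U\subset X$ is a dense open subset, then $\delta(X-U)\le d-1$.
\item[(D2)] If $f:Y\to X$ is an $S$-morphism and $y\in Y$, then $\delta(y)\ge\delta(f(y))$, with equality when the residue field extension is finite.
\end{itemize}
\end{num}

\subsection{Reminders on Borel--Moore homology}

\begin{num}\label{num:BM}
For a separated morphism $f:X\to S$ and an object $E$ of $\T(S)$, put
$$
\Mb(X/S)=f_!\un_X, \qquad
E_{p,q}(X)=\Hom\big(\Mb(X/S)\{q\}[p],E\big)=\Hom\big(\un_X\{q\}[p],f^!E\big).
$$
This group is written $E^{BM}_{p,\{q\}}(X/S)$ in \cite{BD}. The following properties belong to the six functors formalism \cite[2.4.50, 4.2.12]{CD19}.
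\begin{itemize}
\item[(BM1)] The object $\Mb(X/S)$ is compact. It is contravariant for proper morphisms and covariant for open immersions. It equals $f_*\un_X$ when $f$ is proper.
\item[(BM2)] For $Z\subset X$ closed with complement $U$, there is a distinguished triangle
$$
\Mb(U/S)\to\Mb(X/S)\to\Mb(Z/S)\to\Mb(U/S)[1],
$$
and hence an exact sequence
$$
E_{p+1,q}(U)\to E_{p,q}(Z)\to E_{p,q}(X)\to E_{p,q}(U).
$$
Also, $\Mb(-/S)$ ignores nilpotents and takes finite disjoint unions to sums.
\item[(BM3)] For $g:Y\to S$, one has $g^*\Mb(X/S)\simeq\Mb(X\times_SY/Y)$, compatibly with both functorialities of (BM1).
\item[(BM4)] If $f$ is smooth with trivial tangent bundle of rank $r$, then $f^!\simeq f^*\{r\}[r]$ and $M_S(X)\simeq\Mb(X/S)\{r\}[r]$.
\end{itemize}
By Mayer--Vietoris, smooth schemes with trivial tangent bundle are enough to generate $\T(S)$. So (BM4) shows that the objects $\Mb(X/S)\{q\}$ generate $\T(S)$.
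\end{num}

\subsection{Reminders on the $\delta$-homotopy $t$-structures}

\begin{num}\label{num:t}
Let $(S,\delta)$ be a dimensional scheme. We treat two cases together. Let $X$ be a separated $S$-scheme or a point of $S$. In the \emph{stable case}, every integer $q$ is said to be \emph{allowed} for $X$. In the \emph{effective case}, $q$ is allowed for $X$ when $q\ge\delta(X)$. The \emph{generators} are the objects
$$
\Mb(X/S)\{q\}[\delta(X)], \qquad X/S\text{ separated and non-empty},\ q\text{ allowed for }X.
$$
Let $\C$ be the localizing subcategory of $\T(S)$ that they generate. It is $\T(S)$ in the stable case, and it is $\T^{\delta-\eff}(S)$ by definition in the effective case.

By \cite[Th. A.1]{AJS}, a set of compact objects determines a $t$-structure whose non-negative part is the closure of that set under suspension, extensions and coproducts. For our generators this is the $t$-structure $t_\delta$, respectively $t_\delta^\eff$, on $\C$. An object is \emph{positive} if it lies in $\C_{\ge1}$, and \emph{negative} if it lies in $\C_{<0}$. By orthogonality, an object $E$ of $\C$ is negative if and only if
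\begin{equation}\label{eq:negative}
E_{p,q}(X)=0 \quad\text{for all separated $X/S$, all $p\ge\delta(X)$ and all $q$ allowed for $X$.}
\end{equation}
In particular, an object of $\C$ all of whose shifts are negative is zero.
\end{num}

\section{Local description of the $t$-structures}

\subsection{Fiber homology and supports}

\begin{df}\label{df:fiber}
Let $(S,\delta)$ be a dimensional scheme, $E$ an object of $\T(S)$, and $x$ a point of $S$. Put
$$
\hat E_{p,q}(x)=\ilim_U E_{p,q}(U),
$$
where $U$ runs over the dense open subschemes of any model of $x$. The \emph{fiber homology} of $E$ is the family of groups
$$
\rH^\delta_i(E)(x,n)=\hat E_{\delta(x)+i,\,\delta(x)-n}(x), \qquad n\in\ZZ.
$$
The \emph{effective fiber homology} $\rH_i^{\delta-\eff}(E)$ is its restriction to $n\le0$.
\end{df}

In either case of \ref{num:t}, we write $\rH_i(E)$ for the relevant version. It consists of the groups $\hat E_{\delta(x)+i,q}(x)$ with $q$ allowed for $x$. These groups form a homological functor of $E$, which commutes with coproducts by (BM1).

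\begin{df}\label{df:compatible}
Let $\Pos(S)$ be the class of objects $E$ of $\T(S)$ such that $\hat E_{p,q}(x)=0$ for all points $x$, all $p<\delta(x)$ and all $q\in\ZZ$. A dimensional scheme $(Y,\delta)$ is \emph{compatible} if $\un_Y[\delta(Y)]$ belongs to $\Pos(Y)$, that is, if $\rH_i^\delta(\un_Y)=0$ for $i<-\delta(Y)$.
\end{df}

The class $\Pos(S)$ is stable under suspension, extensions, coproducts, direct factors and the twists $\{q\}$. In the language of \cite[\S 3.2]{BD}, $\T$ is \emph{homotopically compatible} when all regular dimensional schemes are compatible.

\begin{lm}\label{lm:support}
Let $X$ be a separated $S$-scheme and let $\alpha\in E_{p,q}(X)$. Then $\alpha$ comes from $E_{p,q}(Z)$ for a closed subset $Z\subset X$, possibly empty, such that $\hat E_{p,q}(z)\neq0$ at every generic point $z$ of $Z$.
\end{lm}

\begin{proof}
Since $X$ is noetherian, there is a minimal reduced closed subscheme $Z$ such that $\alpha$ comes from some $\beta\in E_{p,q}(Z)$. Suppose that $\hat E_{p,q}(z)=0$ at a generic point $z$ of $Z$. Then $\beta$ vanishes on an open neighbourhood $U$ of $z$ in $Z$. By (BM2) it comes from $Z-U$, which contradicts minimality.
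\end{proof}

\begin{lm}\label{lm:proper}
If $f:Y\to S$ is proper, then $f_*$ maps $\Pos(Y)$ into $\Pos(S)$.
\end{lm}

\begin{proof}
Let $F\in\Pos(Y)$, let $X$ be a model of a point $x$ of $S$, and let $p<\delta(x)$. By (BM3),
$$
(f_*F)_{p,q}(X)=F_{p,q}(X\times_SY),
$$
compatibly with shrinking $X$. Take a class $\alpha$ in this group, and let $Z\subset X\times_SY$ be given by Lemma \ref{lm:support} over the base $Y$. As $F\in\Pos(Y)$, each generic point $z$ of $Z$ satisfies $\delta(z)\le p<\delta(x)$. By (D2), none of them maps to the generic point of $X$. So the image of $Z$ misses a dense open subset $U\subset X$, and $\alpha$ vanishes on $U\times_SY$.
\end{proof}

\subsection{A criterion}

\begin{df}\label{df:split}
Let $X$ be an integral scheme. An \emph{alteration} of $X$ is a proper surjection $\phi:Y\to X$ whose generic fiber is finite and contains all the generic points of $Y$. We do not require $Y$ to be connected. The alteration is \emph{split} if there is a dense open subset $U\subset X$ such that $\un_U$ is a direct factor of $\Mb(\phi^{-1}(U)/U)$.
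\end{df}

\begin{prop}\label{prop:generators}
Let $(S,\delta)$ be a dimensional scheme. Assume that every integral projective $S$-scheme has a split alteration with compatible source. Then $\Mb(X/S)[d]$ belongs to $\Pos(S)$ for every separated $S$-scheme $X$ and every integer $d\ge\delta(X)$.
\end{prop}

\begin{proof}
We use induction on $d$. If $d$ is less than the minimum of $\delta$ on $S$, then $X$ is empty. Assume the result for $d-1$. For a dense open subset $U\subset X$ with complement $Z$, consider the triangle
$$
\Mb(Z/S)[d-1]\to\Mb(U/S)[d]\to\Mb(X/S)[d]\to\Mb(Z/S)[d].
$$
Its two outer terms lie in $\Pos(S)$, by (D1) and the inductive hypothesis. Therefore:
\begin{itemize}
\item[$(*)$] the assertion for $X$ is equivalent to the assertion for any dense open subset of $X$.
\end{itemize}
After removing the nilpotents and the intersections of components, we may thus assume that $X$ is integral. By $(*)$ again, we may replace it with a projective model of its generic point.

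Let $\phi:Y\to X$ be a split alteration with $Y$ compatible. Let $U$ be as in Definition \ref{df:split}, and put $V=\phi^{-1}(U)$. Then $V$ is dense in $Y$, and $\delta(Y)=\delta(X)\le d$. As $\un_Y[d]\in\Pos(Y)$ and $Y/S$ is proper, Lemma \ref{lm:proper} gives the assertion for $Y$. It holds for $V$ by $(*)$. It holds for $U$ because $\Mb(U/S)$ is a direct factor of $\Mb(V/S)$. Hence it holds for $X$ by $(*)$.
\end{proof}

\begin{thm}\label{thm:criterion}
Keep the assumption of Proposition \ref{prop:generators}. In both the stable and the effective case, an object $E$ of $\C$ satisfies:
\begin{enumerate}
\item $E\in\C_{<0}$ if and only if $\rH_i(E)=0$ for all $i\ge0$;
\item $E\in\C_{\ge0}$ if and only if $\rH_i(E)=0$ for all $i<0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The direct implication is \eqref{eq:negative} applied to models. Conversely, assume that $\rH_i(E)=0$ for $i\ge0$, and take $X$, $p$, $q$ as in \eqref{eq:negative}. For each $z\in X$ we have $p\ge\delta(z)$, and $q$ is allowed for $z$. Hence $\hat E_{p,q}(z)=0$. By Lemma \ref{lm:support}, every class in $E_{p,q}(X)$ comes from the empty set, and so is zero.

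(2) The generators lie in $\Pos(S)$ by Proposition \ref{prop:generators}. Hence $\C_{\ge0}\subset\Pos(S)$, which gives the direct implication. Conversely, assume that $\rH_i(E)=0$ for $i<0$, and put $N=\tau_{<0}E$. In the exact sequence
$$
\rH_i(E)\to\rH_i(N)\to\rH_{i-1}(\tau_{\ge0}E),
$$
both outer terms vanish for $i<0$. For $i\ge0$ the middle term vanishes by (1). So $\rH_i(N)=0$ for all $i$. By (1), all shifts of $N$ are negative, and therefore $N=0$.
\end{proof}

\subsection{Main theorem}\label{sec:main}

\begin{num}\label{num:resol}
Recall that $\T$ is \emph{separated} if $f^*$ is conservative for every surjective morphism $f$ of finite type \cite[2.1.7]{CD19}. The hypothesis (Resol) of \cite[2.4.1]{BD} asks for one of the following three conditions.
\begin{enumerate}
\item[(i)] Any integral scheme essentially of finite type over a scheme of $\base$ receives a proper birational morphism from a regular scheme.
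\item[(ii)] The schemes of $\base$ are essentially of finite type over an excellent noetherian scheme $S_0$ of dimension at most $3$, and $\T$ is $\QQ$-linear and separated.
\item[(iii)] The schemes of $\base$ are essentially of finite type over $S_0=\spec k$, for a perfect field $k$ of characteristic exponent $p$. Moreover, $\T$ is $\ZZ[1/p]$-linear and there is a premotivic adjunction $\varphi^*:\SH\leftrightarrows\T:\varphi_*$.
\end{enumerate}
In case (ii), \cite{BD} also requires $\T$ to come from a model category. We shall not need this.
\end{num}

We quote the following geometric result.

\begin{thm}[Temkin {\cite[Th. 1.2.5]{Tem17}}]\label{thm:temkin}
Let $X_0$ be an integral scheme of finite type over a quasi-excellent noetherian scheme $S_0$ of dimension at most $3$. There is a projective alteration $Y_0\to X_0$, with $Y_0$ regular and integral, such that each prime factor of its degree is a residue characteristic of $X_0$. If $S_0$ is the spectrum of a perfect field, the extension of function fields can be taken separable.
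\end{thm}

The next two lemmas show that these alterations are split.

\begin{lm}\label{lm:split-Q}
If $\T$ is $\QQ$-linear and separated, then every alteration $\phi:Y\to X$ is split.
\end{lm}

\begin{proof}
Let $K$ be the function field of $X$. Choose a finite normal extension $N/K$ and an $X$-morphism $\spec N\to Y$, and put $G=\Aut(N/K)$. The map $N\otimes_KN\to\prod_GN$ is surjective with nilpotent kernel. Spreading out, we find a dense open subset $U\subset X$ and a finite surjection $\psi:W\to U$ that factors through $\phi^{-1}(U)$, with an action of $G$ on $W$ over $U$ such that $G\times W\to W\times_UW$ is a surjective closed immersion.

The category $\T(U)$ has coproducts, so its idempotents split. Averaging over $G$ thus defines a direct factor $\Mb(W/U)^G$ of $\Mb(W/U)$, through which the unit $u:\un_U\to\Mb(W/U)$ factors. By (BM2) and (BM3), the functor $\psi^*$ turns $\un_U\to\Mb(W/U)^G$ into the diagonal map $\un_W\to(\bigoplus_G\un_W)^G$, which is an isomorphism. Since $\psi^*$ is conservative, $u$ is a split monomorphism. As $u$ factors through $\Mb(\phi^{-1}(U)/U)$, the lemma follows.
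\end{proof}

\begin{lm}\label{lm:split-p}
Let $p$ be a prime. Assume that $\T$ is $\ZZ[1/p]$-linear and that there is a premotivic adjunction $\varphi^*:\SH\leftrightarrows\T:\varphi_*$. Let $U$ be an $\FF_p$-scheme, and let $f\in\mathcal O(U)[t]$ be a monic polynomial of degree $p^m$ whose zero scheme $V$ is \'etale over $U$. Then $\un_U$ is a direct factor of $\Mb(V/U)$.
\end{lm}

\begin{proof}
We work in $\SH(U)$ and put $T=\Sigma^\infty(\PP^1_U,\infty)$. A monic polynomial $g$ of positive degree induces an endomorphism $[g]$ of $T$. It depends only on the degree, as the $\AA^1$-homotopy $(1-s)g+sg'$ shows. In particular, $[t+a]$ is the identity for every constant $a$, and
$$
[f]=[h]^m, \qquad\text{where } h=t^p-t.
$$

For a closed subscheme $D\subset\AA^1_U$ that is finite over $U$, consider the collapse map
$$
c_D:T\to T_D=\Sigma^\infty\big(\PP^1_U/(\PP^1_U-D)\big).
$$
It is an isomorphism when $D$ is a section, because $\PP^1_U-D$ is then an affine line. If $D$ is the zero scheme of $g$, then $[g]$ is the composite
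\begin{equation}\label{eq:collapse}
T\xrightarrow{\ c_D\ }T_D\xrightarrow{\ g\ }T_0\xrightarrow{\ c_0^{-1}\ }T.
\end{equation}

Take $g=h$. Then $D$ is the disjoint union of the sections $a\in\FF_p$, and $T_D=\bigoplus_aT_a$. As $h$ is \'etale on $\AA^1_U$, Nisnevich excision shows that it maps each summand $T_a$ isomorphically to $T_0$. So \eqref{eq:collapse} writes $[h]$ as a sum of $p$ automorphisms $e_a$. Translation by $a$ leaves $h$ unchanged and carries the summand $T_0$ to $T_a$. Hence $e_0=e_a\circ[t+a]=e_a$. We obtain $[h]=p\,e_0$, so that $\varphi^*[f]$ is an automorphism.

Now take $g=f$. The normal bundle of $V$ in $\PP^1_U$ is trivial, so $T_V\simeq\Sigma^\infty V_+\wedge T$ by homotopy purity \cite[\S 3, Th. 2.23]{MV}. By \eqref{eq:collapse}, the automorphism $\varphi^*[f]$ of $\un_U(1)[2]$ factors through $M_U(V)(1)[2]$. Finally, $M_U(V)\simeq\Mb(V/U)$ by (BM4).
\end{proof}

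\begin{thm}[{\cite[Th. 3.3.1]{BD}}]\label{thm:main}
Assume that all regular dimensional schemes are compatible and that (Resol) holds. Let $(S,\delta)$ be a dimensional scheme.
\begin{enumerate}
\item An object $E$ of $\T(S)$ is $t_\delta$-positive (resp. $t_\delta$-negative) if and only if $\rH_i^\delta(E)=0$ for all $i\le0$ (resp. $i\ge0$).
\item An object $E$ of $\T^{\delta-\eff}(S)$ is $t_\delta^\eff$-positive (resp. $t_\delta^\eff$-negative) if and only if $\rH_i^{\delta-\eff}(E)=0$ for all $i\le0$ (resp. $i\ge0$).
\end{enumerate}
\end{thm}

\begin{proof}
Up to a shift in the positive case, this is the conclusion of Theorem \ref{thm:criterion}. So it suffices to give each integral projective $S$-scheme $X$ a split alteration with regular source. In case (i), a desingularization will do.

In cases (ii) and (iii), $X$ is pro-\'etale over an $S_0$-scheme $X_0$ of finite type. Replacing $X_0$ with the reduced closure of the image of $X$, we may assume that $X_0$ is integral. Take $Y_0\to X_0$ as in Theorem \ref{thm:temkin}, and put $Y=Y_0\times_{X_0}X$. The scheme $Y$ is noetherian and pro-\'etale over $Y_0$, so it is regular. Pro-\'etale morphisms are flat with fibers of dimension zero, so $Y\to X$ is an alteration.

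In case (ii), it is split by Lemma \ref{lm:split-Q}. In case (iii) with $p=1$, it is birational. In case (iii) with $p>1$, the primitive element theorem shows that the generic fiber of $Y_0\to X_0$ is defined by a separable monic polynomial of degree $p^m$. The same is then true of $Y\to X$ over a dense open subset of $X$, and Lemma \ref{lm:split-p} applies.
\end{proof}

\section{On connective motivic categories}

\subsection{Weak connectivity}\label{sec:weak}

\begin{num}\label{num:prosmooth}
Fix a scheme $Y$. We call a $Y$-scheme $W$ \emph{pro-smooth} if it is noetherian, of finite dimension, and a cofiltered limit of smooth $Y$-schemes $W_\lambda$ with affine transition maps. This class is stable under passage to smooth $W$-schemes, to local schemes of $W$ and to their henselizations.

A presheaf of spectra $F$ on smooth $Y$-schemes extends to pro-smooth ones by the homotopy colimit $F(W)=\ilim F(W_\lambda)$. If $F$ is a Nisnevich sheaf, the extension still satisfies Nisnevich excision, since distinguished squares descend to some $W_\lambda$. The sheafification functor $\LNis$ does not change the values on henselian local schemes.

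We say that $F$ is \emph{weakly connective} if $\pi_iF(W)=0$ for every non-empty pro-smooth $W$ and every $i<-\dim W$. The next lemma is the stable form of \cite[Cor. 2.6]{BK}. For its second step, compare \cite[Th. 3.30]{CM}.
\end{num}

\begin{lm}\label{lm:weak}
The motivic localization functor $\Lmot$ preserves weakly connective presheaves of spectra.
\end{lm}

\begin{proof}
Recall that $\Lmot F$ is the sequential colimit obtained by applying $\Sing$ and $\LNis$ alternately, where $\Sing F(W)=|F(W\times\Delta^\bullet)|$ and $\Delta^m\simeq\AA^m$ (see \cite[\S 2.3]{MV}). It is enough to treat these two functors. Let $F$ be weakly connective.

The $m$-th layer of the skeletal filtration of $\Sing F(W)$ is a direct factor of $F(W\times\Delta^m)[m]$. As $\dim(W\times\Delta^m)=\dim W+m$, this layer has no homotopy below degree $-\dim W$. So $\Sing F$ is weakly connective.

For $G=\LNis F$ we use induction on $d=\dim W$ and argue as in Lemma \ref{lm:support}. For $Z\subset W$ closed, let $G_Z(W)$ be the fiber of $G(W)\to G(W-Z)$. Let $\alpha\in\pi_iG(W)$ with $i<-d$. Choose a minimal $Z$ such that $\alpha$ lifts to some $\beta\in\pi_iG_Z(W)$. Suppose that $Z$ is not empty. Let $z$ be a generic point of $Z$, and let $W^h$ be the henselization of $W$ at $z$. By excision,
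$$
\ilim_{U\ni z}\pi_iG_{Z\cap U}(U)\simeq\pi_iG_{\{z\}}(W^h),
$$
where $U$ runs over the open neighbourhoods of $z$. In the exact sequence
$$
\pi_{i+1}G(W^h-\{z\})\to\pi_iG_{\{z\}}(W^h)\to\pi_iG(W^h)=\pi_iF(W^h),
$$
the last group is zero by assumption. The first is zero by induction, as $W^h-\{z\}$ is empty or of dimension at most $d-1$. So $\beta$ vanishes on some $U$, and therefore comes from $\pi_iG_{Z-U}(W)$. This contradicts minimality. Hence $Z$ is empty and $\alpha=0$.
\end{proof}

\begin{df}
An object of $\SH(Y)$ is \emph{connective} if it lies in the closure, under suspension, extensions and coproducts, of the objects $\Sigma^\infty X_+\{n\}$ with $X/Y$ smooth and $n\in\ZZ$.
\end{df}

Connective objects are stable under the twists $\{n\}$, cones, sequential homotopy colimits, direct factors and pullbacks.

\begin{prop}\label{prop:bound}
Let $A\in\SH(Y)$ be connective, and let $W=\plim W_\lambda$ be pro-smooth over $Y$. Then
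$$
\ilim_\lambda\Hom\big(\Sigma^\infty W_{\lambda+},A[i]\big)=0 \qquad\text{for } i>\dim W.
$$
\end{prop}

\begin{proof}
The assertion is stable under suspension, extensions and coproducts in $A$. So we may take $A=\Sigma^\infty X_+\{n\}$. By compactness \cite[Th. 5.2]{Voe98}, any morphism $\Sigma^\infty W_{\lambda+}\to A[i]$ is represented, for some large $m$, by a morphism
$$
W_{\lambda+}\wedge(\PP^1)^{\wedge m}\to S^{m+i}\wedge\GG^{\wedge(m+n)}\wedge X_+
$$
in the pointed $\AA^1$-homotopy category. It suffices to show that its $S^1$-stabilization vanishes after refining $\lambda$.

Let $F$ be the presheaf of suspension spectra of $\GG^{\wedge(m+n)}\wedge X_+$. Its values have no negative homotopy groups, so $\Lmot F$ is weakly connective by Lemma \ref{lm:weak}. The $S^1$-stable morphisms in question form a direct factor of
$$
\pi_{-m-i}(\Lmot F)\big(W_\lambda\times(\PP^1)^m\big),
$$
naturally in $\lambda$. The colimit of these groups is zero, because $m+i>\dim\big(W\times(\PP^1)^m\big)$.
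\end{proof}

\subsection{The theorem without resolution}

\begin{df}
The motivic category $\T$ is \emph{connective} if there is a premotivic adjunction $\varphi^*:\SH\leftrightarrows\T:\varphi_*$ such that $\varphi_*\un_Y$ is connective for every scheme $Y$.
\end{df}

\begin{thm}\label{thm:connective}
If $\T$ is connective, then every dimensional scheme is compatible. Consequently, assertions (1) and (2) of Theorem \ref{thm:main} hold over every dimensional scheme.
\end{thm}

\begin{proof}
Let $(Y,\delta)$ be a dimensional scheme, and put $E=\un_Y$ and $A=\varphi_*E$. Let $x$ be a point of $Y$, and let $p<\delta(x)-\delta(Y)$. We must show that $\hat E_{p,q}(x)=0$ for all $q$.

View $x$ as a set-theoretic point of $\AA^r_Y$, with reduced closure $X$ and local ring $\mathcal O$. By (D1),
$$
\dim\mathcal O\le\delta(\AA^r_Y)-\delta(x)=\delta(Y)+r-\delta(x)<r-p.
$$
For open subsets $W\subset\AA^r_Y$ and $j\in\ZZ$, property (BM4) and adjunction give isomorphisms
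$$
E_{j,q}(W)\simeq\Hom\big(\Sigma^\infty W_+,A\{r-q\}[r-j]\big)
$$
that commute with restriction. Now let $W$ run over the affine open neighbourhoods of $x$. By (BM2), there is an exact sequence
$$
\ilim_W E_{p+1,q}(W-X)\to\hat E_{p,q}(x)\to\ilim_W E_{p,q}(W).
$$
The limit of the schemes $W$ is $\spec\mathcal O$, which has dimension less than $r-p$. The limit of the schemes $W-X$ is the punctured spectrum of $\mathcal O$, which is empty or has dimension less than $r-p-1$. So both outer terms vanish by Proposition \ref{prop:bound}, and $Y$ is compatible.

For the last assertion, apply Theorem \ref{thm:criterion} with every alteration taken to be the identity.
\end{proof}

\subsection{Examples and consequences}

\begin{ex}\label{ex:connective}
The following motivic categories are connective. The list includes all the examples of \cite[\S 1.3]{BD}.
\begin{enumerate}
\item The category $\SH$ itself, and its localizations $\SH[1/p]$ and $\SH_\QQ$. Here $\varphi_*\un$ is the sphere spectrum, or a sequential colimit of copies of it.
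\item The $\AA^1$-derived category with coefficients in a ring $R$. Here $\varphi_*\un$ is the constant spectrum on the topological Eilenberg--Mac Lane spectrum of $R$, which is built from cells of non-negative dimension.
\item Modules over $\mathbf{MGL}$. This spectrum is a sequential colimit of Thom spectra of virtual bundles of rank $0$ over Grassmannians, and these are connective by Mayer--Vietoris.
\item Beilinson motives with coefficients in a $\QQ$-algebra. Here $\varphi_*\un$ is a sum of copies of the Beilinson spectrum, which is a direct factor of the rational sphere spectrum \cite[16.2.13]{CD19}.
\item The category $\DM_{\mathrm{cdh}}(-,R)$ on schemes over a prime field whose characteristic exponent is invertible in $R$. It is the category of modules over the pullback of the motivic Eilenberg--Mac Lane spectrum of that field \cite[Th. 5.1]{CD15}. Over a field, this spectrum is connective \cite[\S\S 2.1, 7]{Hoy15}.
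\item Modules over Spitzweck's spectrum. Its pullback to a field is the motivic Eilenberg--Mac Lane spectrum \cite{Spi18}. Over a scheme of finite dimension, a spectrum is connective if its pullbacks to all residue fields are \cite[Prop. B.3]{BH}.
\end{enumerate}
\end{ex}

\begin{rem}
In (4)--(6) we quote known descriptions of $\varphi_*\un$. We make no claim that the proofs of those descriptions avoid alterations. Examples (1)--(3) need no such input.
\end{rem}

Two consequences drawn in \cite[\S 3.3]{BD} now hold for all these categories, and in particular for $\SH$ with integral coefficients in mixed characteristic.

\begin{cor}
Assume that $\T$ is connective, or that it satisfies the hypotheses of Theorem \ref{thm:main}. Let $(S,\delta)$ be a dimensional scheme.
\begin{enumerate}
\item The $t$-structures $t_\delta$ and $t_\delta^\eff$ are non-degenerate.
\item For every separated morphism $f:X\to S$, the functor $f^!:\T(S)\to\T(X)$ is $t_\delta$-exact.
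\end{enumerate}
\end{cor}

\begin{proof}
An object of $\bigcap_n\C_{\ge n}$ has trivial fiber homology. It therefore lies in $\bigcap_n\C_{<n}$, which is zero by \ref{num:t}. This proves (1). For (2), adjunction gives $\rH_i^\delta(f^!E)(x,n)=\rH_i^\delta(E)(f\circ x,n)$ for every point $x$ of $X$.
\end{proof}

\end{document}
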